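\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\qcg}{\mathcal{QC}^{\dagger}}
\newcommand{\eqcg}{\mathcal{E\!QC}^{\dagger}}
\newcommand{\Qloc}{\mathcal{Q}_{\mathrm{loc}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\link}{link}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Automorphisms of Graphs of Quasicircles are Quasiconformal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the automorphism group of the graph of essential quasicircles on a closed, oriented surface of genus at least $2$ is the group of quasiconformal homeomorphisms. This removes the coarse order hypothesis from a theorem of Booth, Nolte and Verberne. We also answer their question by showing that a homeomorphism of a closed surface taking quasicircles to quasicircles is quasiconformal. Our methods determine the automorphism group on every orientable surface, of finite or infinite type.
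\end{abstract}
\maketitle

\stepcounter{section}

The \textit{fine curve graph} of a surface $S$ has a vertex for each essential simple closed curve and an edge for each disjoint pair. Bowden--Hensel--Webb \cite{BHW} used it to construct quasimorphisms on diffeomorphism groups. Building on work of Farb--Margalit, Long--Margalit--Pham--Verberne--Yao \cite{LMPVY} identified its automorphism group with $\mathrm{Homeo}(S)$ when $S$ is closed and orientable of genus at least $2$. The same holds for closed non-orientable surfaces of genus at least $4$, by Kimura--Kuno \cite{KK}, and for spheres with at least $7$ punctures, by Shapiro--Wadhwa--Wang--Zhang \cite{SWWZ}.

One may hope to recover smaller groups from graphs of more regular curves. For diffeomorphisms this fails: automorphisms of the graph of smooth curves come from homeomorphisms \cite{Booth}, but these need not be smooth \cite{LRW}. Booth--Nolte--Verberne \cite{BNV} considered instead the group $\mathcal Q(S)$ of quasiconformal homeomorphisms, of either orientation, and the graph $\qcg(S)$ of essential quasicircles. For closed orientable $S$ of genus at least $2$, they proved that every automorphism of $\qcg(S)$ comes from a homeomorphism. They proved further that this homeomorphism is quasiconformal exactly when the automorphism is \textit{coarsely order preserving}, meaning that it takes $K$-quasicircles to $K'$-quasicircles with $K'$ depending only on $K$. This condition refers to data beyond the graph. They left open whether it can be dropped, and asked whether a homeomorphism of a closed surface that takes quasicircles to quasicircles must be quasiconformal.

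\vspace{0.3cm}

In this paper we show that the graph alone determines the group, on a much wider range of surfaces. Our surfaces are connected and have no boundary, but may be non-compact or non-orientable. We write $\Qloc(S)$ for the group of locally quasiconformal homeomorphisms, which equals $\mathcal Q(S)$ for closed $S$. We write $\mathcal C(S)$ for the usual curve graph, whose edges join isotopy classes with disjoint representatives.

\begin{theo}\label{thm-main}
If $S$ is a closed orientable surface of genus $g\geq 2$, then the natural map $\mathcal Q(S)\to\Aut\qcg(S)$ is an isomorphism.

More generally, let $S$ be any surface for which $\mathcal C(S)$ is connected and has a two-sided vertex, and let $S'$ be any surface. Every isomorphism $\qcg(S)\to\qcg(S')$ is induced by a unique homeomorphism, and this homeomorphism is locally quasiconformal. In particular, $\Aut\qcg(S)\cong\Qloc(S)$.
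\end{theo}

So in the setting of \cite{BNV}, every automorphism is coarsely order preserving. The hypothesis on $\mathcal C(S)$ holds for all orientable surfaces other than spheres with at most four punctures and tori with at most one. For finite type this is \cite[Theorem 4.3]{Primer}, and infinite type follows by exhaustion. It also holds for closed non-orientable surfaces of genus at least $3$ \cite{Ivanov}. On punctured surfaces one cannot expect global quasiconformality, as observed in \cite[\S 3]{BNV}.

The proof has an analytic half and a combinatorial half. The analytic half answers the question of Booth--Nolte--Verberne.

\begin{theo}\label{thm-analytic}
Let $f:S\to S'$ be an injection between surfaces, not assumed continuous, and let $\sigma$ be an isotopy class of curves in $S$. If $f(\gamma)$ is a quasicircle for every quasicircle $\gamma\in\sigma$, then $f$ is a locally quasiconformal embedding.
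\end{theo}

In fact it suffices to test $f$ on $(1+\varepsilon)$-bilipschitz images of smooth curves, smooth except at one point (Proposition \ref{prop-test}). It does not suffice to test $f$ on all $C^1$ curves (Example \ref{ex-C1}).

The closest earlier result is a theorem of Aseev \cite{Aseev}, used in \cite{BNV}: an injection of a plane domain is quasiconformal if it takes all small circles to $K$-quasicircles for one fixed $K$. In a similar spirit, Walker \cite{Walker} characterized quasiconformal maps by the invariance of linearly locally connected sets. Theorem \ref{thm-analytic} assumes no control on constants. We prove it by threading a single quasicircle through infinitely many places where $f$ has larger and larger distortion.

The combinatorial half does not depend on the regularity of the curves. Call a set $V$ of non-contractible curves \textit{admissible} if it contains every smooth curve isotopic to one of its members. Let $\Gamma^\dagger(V)$ be its disjointness graph, and let $\Gamma(V)$ be the corresponding graph of isotopy classes.

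\begin{theo}\label{thm-rigid}
Let $V$ and $V'$ be admissible sets of curves in surfaces $S$ and $S'$. Suppose that $V$ contains a two-sided curve and that $\Gamma(V)$ is connected. Then every isomorphism $\Gamma^\dagger(V)\to\Gamma^\dagger(V')$ is induced by a unique homeomorphism $S\to S'$.
\end{theo}

The lack of such a general result is noted in \cite{BNV}. Theorem \ref{thm-rigid} contains the statements from \cite{LMPVY,KK,SWWZ,Booth,BNV} recalled above that automorphisms come from homeomorphisms, and our proof does not rely on them. It also covers the spheres with $5$ and $6$ punctures left out of \cite{SWWZ}, and it applies even to a single isotopy class. The earlier proofs encode inessential curves by bigon pairs. We recover points directly from essential curves.

For the remaining orientable surfaces, $\qcg(S)$ is empty or disconnected. We describe its automorphisms, and recover $\Qloc(S)$ from two standard variants. Let $\qcg_\pitchfork(S)$ be $\qcg(S)$ with an edge added between any two curves that meet in exactly one point and cross there (compare \cite{LRW}). Let $\eqcg(S)$ be the disjointness graph of all quasicircles, essential or not.

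\begin{theo}\label{thm-low}
\leavevmode
\begin{enumerate}
\item Let $S$ be the torus, the once-punctured torus or the four-punctured sphere. Let $\mathscr S$ be the set of isotopy classes of essential curves, and $G<\Qloc(S)$ the stabilizer of one class. Then $\Aut\qcg(S)\cong G^{\mathscr S}\rtimes\mathrm{Sym}(\mathscr S)$.
\item If $S$ is the torus or the once-punctured torus, then $\Qloc(S)\to\Aut\qcg_\pitchfork(S)$ is an isomorphism.
\item For every surface $S$, including the sphere, $\Qloc(S)\to\Aut\eqcg(S)$ is an isomorphism.
\end{enumerate}
\end{theo}

We do not compute $\Aut\qcg(S)$ for the few small non-orientable surfaces not covered by Theorem \ref{thm-main}.

\subsection{Outline}
Background is collected in \S\ref{s-basics}. In \S\ref{s-graphs} we fix notation for the graphs and reduce Theorem \ref{thm-main} to Theorems \ref{thm-analytic} and \ref{thm-rigid}. In \S\ref{s-topology} we show that the graph detects annuli and convergence of curves. We prove Theorem \ref{thm-rigid} in \S\ref{ss-points}--\ref{ss-glue}, Theorem \ref{thm-analytic} in \S\ref{ss-qc}, and Theorem \ref{thm-low} in \S\ref{s-low}. The argument in \S\ref{ss-qc} uses only \S\ref{s-basics}.

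\section{Curves, Quasicircles and Quasiconformal Maps}\label{s-basics}

\subsection{Curves in surfaces}
Every surface carries a smooth structure and an auxiliary Riemannian distance $d$. A \textit{curve} is a subset homeomorphic to a circle, and isotopies are ambient. A curve is \textit{essential} if it does not bound a disk, a once-punctured disk or a M\"obius band. We use the following standard facts; see \cite{Epstein} and \cite[Chapter 1]{Primer}.

\begin{enumerate}
\item[(T1)] A finite graph topologically embedded in a surface is tame, and so has arbitrarily small regular neighborhoods with smooth boundary. Any curve can be made smooth by an isotopy supported in a given neighborhood of it.
\item[(T2)] A non-contractible curve in an open annulus, which we call a \textit{core}, divides it into two open annuli. Any two cores are isotopic, and any two smooth cores are smoothly isotopic.
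\item[(T3)] Two disjoint, freely homotopic, non-contractible, two-sided curves cobound a compact annulus.
\item[(T4)] If $U$ is open and connected, then smooth isotopies with compact support in $U$ act transitively on ordered pairs of distinct points of $U$.
\end{enumerate}

By (T1) and (T4), each point of $S$ is the intersection of the smooth curves through it in any given isotopy class. Hence a homeomorphism is determined by its action on the smooth curves of one class.

\subsection{Quasicircles}
We never need quality constants, so we work with the following local definition.

\begin{definition}\label{def-qc}
A curve $\gamma$ is a \textit{quasicircle} if each of its points is interior to a subarc $J$ for which there is $C<\infty$ with
\begin{equation}\label{eq-bt}
d(x,y)\leq C\,d(x,z)\qquad\text{whenever $x,y,z$ lie in this order on $J$.}
\end{equation}
\end{definition}

This does not depend on the metric, and smooth curves are quasicircles. By compactness it is equivalent to the bounded turning condition of Ahlfors \cite{Ahlfors}, so it gives the same curves as \cite[\S 2]{BNV}.

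An embedding between surfaces is \textit{locally quasiconformal} if, in smooth charts, it is quasiconformal on some neighborhood of each point. Both orientations are allowed. Quasiconformal maps are locally quasisymmetric \cite[Theorem 11.14]{Heinonen}, so the group $\Qloc(S)$ preserves quasicircles.

For an embedding $f$ of a plane domain into $\bbC$, set
\[
L(x,r)=\max_{|w-x|\leq r}|f(w)-f(x)|,\qquad \ell(x,r)=\min_{|w-x|=r}|f(w)-f(x)|,
\]
and $H_f(x)=\limsup_{r\to0}L(x,r)/\ell(x,r)$. The next statement combines Gehring's metric characterization of quasiconformality with the removability of a point.

\begin{theorem}[{\cite[Theorems 34.1 and 35.1]{Vaisala}}]\label{thm-metric}
Let $f:\Omega\to\bbC$ be an embedding of a plane domain and let $p\in\Omega$. If $H_f$ is bounded on $\Omega-\{p\}$, then $f$ is quasiconformal.
\end{theorem}

\section{Graphs of Curves}\label{s-graphs}

Let $V$ be admissible. The graph $\Gamma^\dagger(V)$ has vertex set $V$, with two vertices adjacent when they are disjoint. The vertices of $\Gamma(V)$ are the isotopy classes of members of $V$, with two classes adjacent when they have disjoint representatives. A homeomorphism $\varphi$ \textit{induces} an isomorphism $\Phi$ if $\Phi(a)=\varphi(a)$ for every vertex $a$.

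For an open set $O\subset S$, let $V(O)$ be the set of vertices contained in $O$. For a finite set $F$ of vertices, $\link(F)$ is the set of vertices adjacent to every member of $F$. Thus $\link(F)=V(S-\bigcup F)$.

\begin{proof}[Proof of Theorem \ref{thm-main}, given Theorems \ref{thm-analytic} and \ref{thm-rigid}]
The set $V$ of essential quasicircles in $S$ is admissible, with $\Gamma^\dagger(V)=\qcg(S)$ and $\Gamma(V)=\mathcal C(S)$. The same holds in $S'$. By Theorem \ref{thm-rigid}, an isomorphism $\qcg(S)\to\qcg(S')$ is induced by a unique homeomorphism. This homeomorphism takes essential quasicircles to quasicircles, so it is locally quasiconformal by Theorem \ref{thm-analytic}. Conversely, every element of $\Qloc(S)$ induces an automorphism of $\qcg(S)$.
\end{proof}

\section{Reading Topology From the Graph}\label{s-topology}

From here through \S\ref{ss-glue}, we fix admissible sets $V$, $V'$ and an isomorphism $\Phi:\Gamma^\dagger(V)\to\Gamma^\dagger(V')$. The connectivity of $\Gamma(V)$ is not used until the end of \S\ref{ss-glue}, so the intermediate results apply equally to $\Phi^{-1}$.

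\subsection{Blocks and bands}
We start with a form of the observation in \cite{LMPVY} that the sides of a multicurve are visible in its link.

\begin{definition}[Block]
Let $F\subset V$ be finite. A \textit{block of $F$} is a class of the equivalence relation on $\link(F)$ generated by non-adjacency.
\end{definition}

Clearly $\Phi$ takes the blocks of $F$ to the blocks of $\Phi(F)$.

\begin{lemma}\label{lem-block}
The blocks of $F$ are the nonempty sets $V(U)$, where $U$ is a component of $S-\bigcup F$. For such $U$, the members of $V(U)$ cover $U$.
\end{lemma}

\begin{proof}
Curves in different components are disjoint. If $U$ contains a vertex, then by (T1) and (T4) it contains a smooth vertex through any two given points. So $V(U)$ covers $U$, and any two of its members meet a common third.
\end{proof}

\begin{definition}[Band]
A \textit{band} is the interior of an embedded compact annulus whose two boundary curves are vertices.
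\end{definition}

If $A$ is a band, then $V(A)$ is a block of its boundary. It consists of cores of $A$ and contains all smooth cores. Every two-sided vertex has arbitrarily small neighborhoods that are bands.

\begin{lemma}\label{lem-sided}
A vertex $a$ is two-sided if and only if $\Phi(a)$ is.
\end{lemma}

\begin{proof}
We claim that $a$ is two-sided if and only if, for some finite $F$, there is a block of $F$ that contains $a$ and contains two distinct blocks of $F\cup\{a\}$. If $a$ is two-sided, take the block of a band around $a$. If $a$ is one-sided, then $U-a$ is connected for every connected open $U\supset a$, so there is no such block.
\end{proof}

\begin{lemma}\label{lem-chain}
Any two isotopic two-sided vertices are joined by a finite sequence of vertices, with smooth intermediate terms, in which consecutive terms lie in a common band.
\end{lemma}

\begin{proof}
Subdivide an isotopy so that during each subinterval the moving curve stays in one band. At each subdivision time, use (T1) to make the curve smooth inside the intersection of the two bands that contain it.
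\end{proof}

\subsection{Convergence of curves}
Topologize the set of two-sided vertices by taking its intersections with the sets $V(O)$, for $O$ open, as a basis. Limits of vertices always refer to this topology. The sets $V(A)$, for bands $A\supset a$, form a neighborhood basis at $a$. So the blocks also give a basis. Together with Lemma \ref{lem-sided}, this shows that \textit{$\Phi$ is a homeomorphism between the spaces of two-sided vertices}.

If $A$ is a band, its smooth cores are dense in $V(A)$ by (T1) and form a path connected set by (T2). In particular $V(A)$ is connected.

\begin{lemma}\label{lem-band}
For every band $A\subset S$ there is a unique band $A'\subset S'$ with $\Phi(V(A))=V'(A')$.
\end{lemma}

\begin{proof}
Let $a_0,a_1$ be the boundary curves of $A$, and put $a_i'=\Phi(a_i)$. By Lemma \ref{lem-block}, $\Phi(V(A))=V'(U)$ for a component $U$ of $S'-(a_0'\cup a_1')$, and $U$ is the union of these curves. We show that $U$ is a band.

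The set $V'(U)$ consists of two-sided vertices, is connected, and has $a_0'$ and $a_1'$ in its closure. The unoriented free homotopy class in $U$ is locally constant on $V'(U)$, hence constant. Take disjoint bands $N_i\supset a_i'$ and vertices $c_i\subset U\cap N_i$. By (T3), $c_0$ and $c_1$ cobound a compact annulus $B\subset U$, while $c_i$ and $a_i'$ cobound a compact annulus $B_i\subset N_i$.

The set $B_i-c_i$ is connected, misses $\partial B$, and contains the curve $a_i'$, which lies outside $B$. So it misses $B$. Thus $B_0\cup B\cup B_1$ is an annulus with boundary $a_0'\cup a_1'$. Its interior is the component of $S'-(a_0'\cup a_1')$ containing $c_0$, which is $U$.
\end{proof}

\subsection{Covering a curve}
The inclusion $\link(F)\subset\link(a)$ does not force $a\subset\bigcup F$, because $a$ may enter disks bounded by $\bigcup F$; compare the hulls of \cite[Lemma 2.4]{LMPVY}. Adding a limit condition rules this out.

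\begin{lemma}\label{lem-cover}
Let $a$ be a two-sided vertex and $F\subset V$ a finite set. If $a\subset\bigcup F$ and $a$ is a limit of vertices in $\link(F)$, then $\Phi(a)\subset\bigcup\Phi(F)$.
\end{lemma}

\begin{proof}
Put $a'=\Phi(a)$ and $F'=\Phi(F)$. Then $\link(F')\subset\link(a')$, and $a'$ is a limit of vertices in $\link(F')$. Suppose that $q\in a'-\bigcup F'$, and let $D$ be an open disk about $q$ that misses $\bigcup F'$. The set $a'-D$ lies in an arc, hence in an open disk $E$.

Some $b\in\link(F')$ lies in the neighborhood $D\cup E$ of $a'$. Since $b$ is non-contractible, it meets $D$. So $b$ and $q$ lie in the same component of $S'-\bigcup F'$. By Lemma \ref{lem-block}, some member of $\link(F')$ passes through $q$. This contradicts $\link(F')\subset\link(a')$.
\end{proof}

\section{Constructing the Quasiconformal Map}\label{s-build}

We first realize $\Phi$ by a homeomorphism on each band, and then glue these homeomorphisms together. The last subsection treats quasiconformality.

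\subsection{From curves to points}\label{ss-points}
Fix corresponding bands $A$ and $A'$ as in Lemma \ref{lem-band}. Our aim is the following.

\begin{proposition}\label{prop-local}
There is a homeomorphism $\varphi_A:A\to A'$ with $\varphi_A(a)=\Phi(a)$ for all $a\in V(A)$.
\end{proposition}

Fix $q\in A'$ and let
\[
I=\{a\in V(A): q\in\Phi(a)\}.
\]
We will show that $I$ consists of the vertices through a single point. It has four properties.
\begin{enumerate}
\item[(a)] $I$ is closed in $V(A)$.
\item[(b)] Any two members of $I$ intersect.
\item[(c)] If $a\in I$ is covered by a finite set $F\subset V(A)$ and is a limit of vertices in $\link(F)$, then some member of $F$ lies in $I$.
\item[(d)] $I$ contains a smooth curve.
\end{enumerate}
Properties (a) and (b) hold because they hold for $\Phi(I)$, and (c) is Lemma \ref{lem-cover}. For (d), note that the vertices in $A'$ that miss $q$ split into two nonempty open sets, according to the side on which $q$ lies. So $V(A)-I$ is disconnected, and cannot contain the dense connected set of smooth cores.

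The next proof is in the spirit of Kaplansky's recovery of a compact space from its lattice of continuous functions \cite{Kaplansky}.

\begin{lemma}\label{lem-graphs}
For every smooth $a\in I$ there is a point $p(a)\in a$ with the following property: a smooth curve sufficiently $C^1$-close to $a$ lies in $I$ if and only if it passes through $p(a)$.
\end{lemma}

\begin{proof}
Identify a tubular neighborhood of $a$ in $A$ with $S^1\times\bbR$, so that $a=S^1\times\{0\}$. We identify smooth functions on $S^1$ with their graphs. These include all smooth curves $C^1$-close to $a$, and uniform convergence of functions implies convergence of vertices. All functions below are smooth.

Let $g\in I$ be a graph. We claim that there is $x^+\in S^1$ so that $g+u\in I$ whenever $u\geq0$ and $u(x^+)=0$. If not, then for each $x$ there is $u_x\geq0$ with $u_x(x)=0$ and $g+u_x\notin I$. By (a), we may multiply $u_x$ by a cutoff function and assume that it vanishes near $x$. Finitely many of the graphs $g+u_x$ then cover $g$. They all miss $g-t$ for every constant $t>0$, which contradicts (c).

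In the same way, there is $x^-$ so that $g-u\in I$ whenever $u\geq0$ and $u(x^-)=0$. For each $x\in S^1$, fix a function $v_x\geq0$ that vanishes only at $x$. By (b), the graphs $g+v_{x^+}$ and $g-v_{x^-}$ meet, so $x^+=x^-$. Calling this point $x_g$, we have
\begin{equation}\label{eq-pm}
g\pm u\in I\qquad\text{whenever $u\geq0$ and $u(x_g)=0$.}
\end{equation}

Let $x_0$ be the point obtained for $g=0$, and put $v=v_{x_0}$. Then $Mv\in I$ for all $M\in\bbR$. A graph $k$ with $k(x_0)\neq0$ is disjoint from $Mv$ when $|M|$ is large and $M$ has the sign opposite to $k(x_0)$. So by (b), every graph in $I$ vanishes at $x_0$. Applying this to $g$ and to $g+v_{x_g}$ shows that $x_g=x_0$ for every graph $g\in I$.

Conversely, suppose that $k$ vanishes near $x_0$. Then $Mv\geq k$ for large $M$, and \eqref{eq-pm} with $g=Mv$ and $u=Mv-k$ gives $k\in I$. By (a), every $k$ with $k(x_0)=0$ lies in $I$. So we may take $p(a)=(x_0,0)$.
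\end{proof}

The stated property determines $p(a)$, because a small perturbation of $a$ can keep one given point and avoid another. It follows that $p(a)$ is locally constant on the smooth members of $I$, in the $C^1$ topology.

\begin{lemma}\label{lem-point}
There is $p\in A$ with $I=\{a\in V(A):p\in a\}$.
\end{lemma}

\begin{proof}
By (d) there is a smooth $a_0\in I$. Put $p=p(a_0)$, and let $a_1$ be any smooth core through $p$. By (T2), there is a smooth family of cores $a_t$ from $a_0$ to $a_1$. We may assume that they all pass through $p$. Indeed, identify $A$ smoothly with the group $S^1\times\bbR$, choose a smooth path $z_t\in a_t$ with $z_0=z_1=p$, and translate $a_t$ by $p-z_t$.

The set of $t$ for which $a_t\in I$ and $p(a_t)=p$ is open by Lemma \ref{lem-graphs}. It is closed by (a) and the local constancy of $p(\cdot)$. Hence $a_1\in I$.

By (T1) and (T4), every member of $V(A)$ through $p$ is a limit of smooth cores through $p$, so it lies in $I$. A member of $V(A)$ that misses $p$ is disjoint from some smooth core through $p$, by (T2). By (b) it does not lie in $I$.
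\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-local}]
Apply Lemma \ref{lem-point} to both $\Phi$ and $\Phi^{-1}$. Since a point of a band is the intersection of the vertices of the band through it, we obtain a bijection $\varphi_A:A\to A'$ with
\[
p\in a\iff\varphi_A(p)\in\Phi(a)\qquad(p\in A,\ a\in V(A)).
\]
That is, $\varphi_A(a)=\Phi(a)$.

Let $p_n\to p$ in $A$, and let $a\in V(A)$ pass through $p$. Any band $B'$ with $\Phi(a)\subset B'\subset A'$ corresponds to a band $B$ with $a\subset B\subset A$. Bands are covered by their vertices, so $\varphi_A(B)=B'$, and $\varphi_A(p_n)\in B'$ for large $n$. Thus the sequence $\varphi_A(p_n)$ is relatively compact in $A'$ and accumulates only on $\Phi(a)$. As $a$ varies, the curves $\Phi(a)$ have only $\varphi_A(p)$ in common. So $\varphi_A$ is continuous, and by symmetry so is its inverse.
\end{proof}

\subsection{Gluing the homeomorphisms}\label{ss-glue}
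The point $\varphi_A(p)$ is the only point common to the curves $\Phi(a)$ with $p\in a\in V(A)$. Therefore
\begin{equation}\label{eq-nested}
\varphi_A|_B=\varphi_B\qquad\text{for bands }B\subset A.
\end{equation}
We must now compare bands that reach the same point by different routes.

\begin{definition}[Tethered curve]
A \textit{tether} of a curve $c$ is an arc that meets $c$ exactly in one of its endpoints, called its \textit{foot}. A \textit{tethered curve} is the union of a two-sided vertex and finitely many disjoint tethers of it.
\end{definition}

By (T1), a tethered curve $K$ has a neighborhood basis of bands. So by \eqref{eq-nested}, the embedding $\varphi_K=\varphi_A|_K$ does not depend on the band $A\supset K$. These embeddings are compatible with inclusions of tethered curves. The image $\varphi_K(K)$ is a tethered curve, and the embedding that $\Phi^{-1}$ assigns to it is $\varphi_K^{-1}$.

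\begin{lemma}\label{lem-tether}
If two bands $A_1,A_2$ contain a common smooth vertex $c$, then $\varphi_{A_1}=\varphi_{A_2}$ on $A_1\cap A_2$.
\end{lemma}

\begin{proof}
The two maps agree on $c$, which is itself a tethered curve. Let $p\in(A_1\cap A_2)-c$. Choose smooth tethers $\alpha_i\subset A_i$ from $c$ to $p$ that have distinct feet and are transverse to $c$ and to each other. Put $\varphi_i=\varphi_{c\cup\alpha_i}$. We prove that $\varphi_1(p)=\varphi_2(p)$ for any two such tethers in $S$, by induction on the number of points of $\alpha_1\cap\alpha_2$.

Suppose first that $\alpha_1\cap\alpha_2=\{p\}$. Take points $x_i\in\alpha_i$, not both equal to $p$. The union of $c$ and the initial segments of the $\alpha_i$ up to $x_i$ is a tethered curve. Its embedding is injective, so $\varphi_1(x_1)\neq\varphi_2(x_2)$. If also $\varphi_1(p)\neq\varphi_2(p)$, then the arcs $\varphi_i(\alpha_i)$ are disjoint, and
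\[
\Phi(c)\cup\varphi_1(\alpha_1)\cup\varphi_2(\alpha_2)
\]
is a tethered curve. But the embedding that $\Phi^{-1}$ assigns to it sends both $\varphi_1(p)$ and $\varphi_2(p)$ to $p$, a contradiction.

The inductive step is the usual surgery of arcs (as in \cite{Hatcher}). Travel along $\alpha_2$ from $p$ to the next point $x$ of $\alpha_1$, and then along $\alpha_1$ to $c$. Keeping $p$ fixed, push this arc slightly off itself toward the inside of its corner at $x$, and smooth it. The result is a tether $\alpha_3$ that meets $\alpha_1$ only at $p$, and meets $\alpha_2$ transversely in fewer points than $\alpha_1$ does. Apply the first case to $\alpha_1,\alpha_3$ and the inductive hypothesis to $\alpha_3,\alpha_2$.
\end{proof}

\begin{proposition}\label{prop-class}
Let $\sigma$ be the isotopy class of a two-sided vertex. There is a homeomorphism $\varphi:S\to S'$ with $\varphi(a)=\Phi(a)$ for every vertex $a\in\sigma$.
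\end{proposition}

\begin{proof}
Suppose that smooth curves $c_1,c_2\in\sigma$, possibly equal, lie in a common band $A$, and let $p\in S$. We claim that some band contains $c_1\cup c_2\cup\{p\}$. Shrink $A$ so that it has smooth boundary. If $p\notin A$, then the component of $S-(c_1\cup c_2)$ containing $p$ meets $A$. By (T4), an isotopy supported in that component moves $A$ over $p$, proving the claim.

For smooth $c\in\sigma$, the bands containing $c$ therefore cover $S$. By Lemma \ref{lem-tether}, their maps $\varphi_A$ glue to a continuous map $\varphi^c:S\to S'$. The claim also shows that $\varphi^{c_1}=\varphi^{c_2}$ when $c_1$ and $c_2$ lie in a common band. By Lemma \ref{lem-chain}, $\varphi=\varphi^c$ is independent of $c$. So $\varphi$ restricts to $\varphi_A$ on every band $A$ with cores in $\sigma$, and $\varphi(a)=\Phi(a)$ for all vertices $a\in\sigma$.

By Lemmas \ref{lem-chain} and \ref{lem-band}, $\Phi$ maps the vertices of $\sigma$ onto the vertices of a single class $\sigma'$. The same construction for $\Phi^{-1}$ and $\sigma'$ gives a continuous map that restricts to $\varphi_A^{-1}$ on each $A'$. It is the inverse of $\varphi$.
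\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rigid}]
Let $\varphi$ be given by Proposition \ref{prop-class} for some two-sided class. Call a class in $\Gamma(V)$ \textit{good} if $\varphi(a)=\Phi(a)$ for all its vertices $a$. Since $\Gamma(V)$ is connected, it suffices to show that a class $\tau$ adjacent to a good class $\sigma$ is good. Either class may be one-sided.

Let $a\in\tau$ be a vertex, and put $a^*=\varphi^{-1}(\Phi(a))$. Since $\sigma$ is good, a smooth curve in $\sigma$ misses $a$ if and only if it misses $a^*$. Since $\sigma$ and $\tau$ are adjacent, some smooth $b\in\sigma$ misses both. Let $U$ and $U^*$ be the components of $S-a$ and $S-a^*$ that contain $b$.

By (T4), $U$ is a union of smooth curves in $\sigma$. So $U$ misses $a^*$, and $U\subset U^*$. By symmetry $U=U^*$. By (T1), the frontier of a complementary component of a curve is the whole curve. Hence $a=a^*$, and $\tau$ is good. Uniqueness of $\varphi$ was noted after (T4).
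\end{proof}

\subsection{Quasiconformality}\label{ss-qc}
We prove Theorem \ref{thm-analytic} in a stronger form. Fix an isotopy class $\sigma$ in $S$ and $\varepsilon>0$. A \textit{test curve} is a curve $h(\gamma_0)$, where $\gamma_0\in\sigma$ is smooth and $h$ is a $(1+\varepsilon)$-bilipschitz homeomorphism of $S$ that is supported in a disk and is a diffeomorphism away from one point. Test curves are quasicircles in $\sigma$.

\begin{proposition}\label{prop-test}
An injection $f:S\to S'$ that maps every test curve onto a quasicircle is a locally quasiconformal embedding.
\end{proposition}

Our test curves are built from slow twists, which are variants of the classical logarithmic spiral map (see \cite{John}).

\begin{lemma}[Slow twists]\label{lem-twist}
For every $\eta>0$ there is $\delta\in(0,1/8)$ with the following property. Let $x,u\in\bbC$ with $|u|=1$, and let $r_0>0$. Let $w_1,w_2,\dots$ be a finite or infinite sequence whose distances $r_k=|w_k-x|$ satisfy $0<r_k\leq\delta r_{k-1}$. Then there is a smooth function $\theta:(0,\infty)\to\bbR$ so that
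\[
h(w)=x+e^{i\theta(|w-x|)}(w-x),\qquad h(x)=x,
\]
satisfies:
\begin{enumerate}
\item $h$ is $(1+\eta)$-bilipschitz and is the identity outside $B(x,r_0/2)$;
\item for $k\geq1$, $h(x+r_ku)=w_k$ and $\theta$ is constant on $[r_k/2,2r_k]$;
\item if the sequence is finite, then $h$ is a diffeomorphism of $\bbC$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\delta$ with $\log(1/(4\delta))\geq2\pi/\eta$. Set $\theta=0$ on $[r_0/2,\infty)$. Condition (2) prescribes $\theta$ modulo $2\pi$ on $[r_k/2,2r_k]$, and we choose successive values that differ by at most $\pi$. Each gap $[2r_k,r_{k-1}/2]$ has logarithmic length at least $2\pi/\eta$, so we can interpolate smoothly with $|r\theta'(r)|\leq\eta$. If the sequence is finite, keep $\theta$ constant below the last radius. Away from $x$ we have $\|Dh\|\leq1+\eta$. The same bound holds for $h^{-1}$, which is given by $-\theta$.
\end{proof}

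Slow twists can only pass a curve through points at well-separated scales. The next lemma shows that such points are enough to detect quasiconformality. Fix $\delta\in(0,1)$ and an embedding $f$ of a plane domain into $\bbC$. Call a triple $(x,y,z)$ \textit{$H$-bad} if
\[
0<|x-y|\leq\delta|x-z|\qquad\text{and}\qquad|f(x)-f(y)|>H|f(x)-f(z)|.
\]

\begin{lemma}\label{lem-bad}
Let $N$ be an integer with $(1+\delta)^N\geq1/\delta$. If some neighborhood of $x$ contains no $H$-bad triple, then $H_f(x)\leq H(1+H)^N$.
\end{lemma}

\begin{proof}
All radii below are small. The hypothesis gives $L(x,\delta r)\leq H\ell(x,r)$ directly.

Suppose that $s<|w-x|\leq(1+\delta)s$, and let $m$ be the point of the segment $[x,w]$ at distance $s$ from $x$. The triple $(m,w,x)$ is not $H$-bad, so $|f(m)-f(w)|\leq H|f(m)-f(x)|$. Hence $L(x,(1+\delta)s)\leq(1+H)L(x,s)$. Iterating,
\[
L(x,r)\leq(1+H)^NL(x,\delta r)\leq H(1+H)^N\ell(x,r).\qedhere
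\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-test}]
Choose $\eta>0$ with $(1+\eta)^2<1+\varepsilon$, and take $\delta$ from Lemma \ref{lem-twist}. Let $p\in S$, and let $\gamma_0\in\sigma$ be a smooth curve through $p$. Choose a chart in which $p=0$, the curve $\gamma_0$ is the real axis, and the metric at $0$ is Euclidean. For small $\rho_0$, any $(1+\eta)^2$-bilipschitz homeomorphism of $\bbC$ supported in $B(0,\rho_0)$ gives a $(1+\varepsilon)$-bilipschitz homeomorphism of $S$.

\smallskip
\textit{Continuity.} Let $p_n\to p$ with $p_n\neq p$. Lemma \ref{lem-twist}, with $x=0$ and $u=1$, shows that a subsequence lies on a test curve $\gamma$. Since $f(\gamma)$ is compact, we may pass to a subsequence with $f(p_n)\to f(w)$ for some $w\in\gamma$.

Suppose that $w\neq p$. Repeat the construction with $\gamma_0$ and the disk chosen to miss $w$. Then a further subsequence lies on a test curve $\gamma'$ that misses $w$. But $f(\gamma')$ is closed, so it contains $f(w)$, contrary to injectivity. Thus every sequence converging to $p$ has a subsequence whose images converge to $f(p)$. So $f$ is continuous, and it is an open embedding by invariance of domain.

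\smallskip
\textit{Distortion.} Use a chart about $f(p)$ to regard $f$ near $0$ as a map into $\bbC$. Suppose that $f$ is not quasiconformal on any neighborhood of $0$. By Theorem \ref{thm-metric} and Lemma \ref{lem-bad}, for each $H$ there are nonzero points arbitrarily close to $0$ all of whose neighborhoods contain $H$-bad triples. So we can inductively choose $k$-bad triples $(x_k,y_k,z_k)$, for $k\geq1$, so that with $\rho_k=|x_k|$,
\[
0<\rho_k\leq\delta\rho_{k-1}\qquad\text{and}\qquad|z_k-x_k|\leq\delta\rho_k/4.
\]

Let $h_1$ be the twist about $0$ given by Lemma \ref{lem-twist} for $u=1$, $r_0=\rho_0$ and the sequence $(x_k)$. On the annulus $\rho_k/2\leq|w|\leq2\rho_k$ it is multiplication by $u_k=x_k/\rho_k$.

The disks $B_k=B(x_k,\rho_k/4)$ are pairwise disjoint and accumulate only at $0$. Let $h_2$ be the identity outside their union. On $B_k$, let it be the twist about $x_k$ given by Lemma \ref{lem-twist} for $u=u_k$, $r_0=\rho_k/4$ and the two-term sequence $z_k,y_k$. Then $h=h_2\circ h_1$ is $(1+\eta)^2$-bilipschitz, is supported in $B(0,\rho_0)$, and is a diffeomorphism away from $0$. So $\gamma=h(\gamma_0)$ is a test curve through $p$. By construction,
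\[
h(\rho_k)=x_k,\qquad h(\rho_k+|y_k-x_k|)=y_k,\qquad h(\rho_k+|z_k-x_k|)=z_k.
\]

Let $J$ be any subarc of $f(\gamma)$ with $f(p)$ in its interior. For large $k$, the points $f(x_k)$, $f(y_k)$, $f(z_k)$ lie on $J$ in this order, while $|f(x_k)-f(y_k)|>k|f(x_k)-f(z_k)|$. So \eqref{eq-bt} fails on $J$ for every $C$. Thus $f(\gamma)$ is not a quasicircle, a contradiction.
\end{proof}

The singular point allowed in a test curve cannot be dispensed with.

\begin{example}\label{ex-C1}
We construct a homeomorphism of the plane that maps every $C^1$ curve to a quasicircle but is not quasiconformal near $0$. It is supported in a disk, so it can be placed in any surface.

Let $\psi$ be a smooth real function with compact support in the open unit disk and with $\max\partial_y\psi=1$. The disks $D_k=B(2^{-k},8^{-k})$, for $k\geq1$, are disjoint. For $w=x+iy$, put
\[
g(w)=y-\sum_{k\geq1}\Bigl(1-\frac1k\Bigr)8^{-k}\psi\bigl(8^k(w-2^{-k})\bigr),\qquad f(w)=x+ig(w).
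\]
The function $g$ is Lipschitz and is strictly increasing on vertical lines. The map $f$ is a homeomorphism, is the identity outside $\bigcup D_k$, and is a diffeomorphism away from $0$. Somewhere in $D_k$ its Jacobian is $1/k$ while $\|Df\|\geq1$. So $f$ is not quasiconformal near $0$.

For a $C^1$ curve $\gamma$, condition \eqref{eq-bt} for $f(\gamma)$ needs checking only at $0$, and only if $0\in\gamma$. If the tangent there is not horizontal, then $\gamma$ misses $D_k$ for large $k$, and $f(\gamma)$ agrees with $\gamma$ near $0$. If it is horizontal, then near $0$ the curve $\gamma$ is the graph of a Lipschitz function $v$. In that case $f(\gamma)$ is locally the graph of the Lipschitz function $x\mapsto g(x+iv(x))$, which satisfies \eqref{eq-bt}.
\end{example}

\section{Surfaces of Low Complexity}\label{s-low}

We prove the three parts of Theorem \ref{thm-low} in turn.

\begin{proof}[Proof of Theorem \ref{thm-low}(1)]
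On these surfaces, disjoint essential curves are isotopic. Each isotopy class spans a connected subgraph by Lemma \ref{lem-chain}, since two vertices in a band are both adjacent to its boundary curves. So the components of $\qcg(S)$ are indexed by $\mathscr S$, and diffeomorphisms permute them transitively.

Apply Theorems \ref{thm-rigid} and \ref{thm-analytic} to the quasicircles in a single class. They show that every isomorphism between components is induced by a unique element of $\Qloc(S)$. Thus $\qcg(S)$ is a disjoint union of copies of a connected graph with automorphism group $G$, and the result follows.
\end{proof}

For part (2), we first tell the two kinds of edges apart. In the next lemma, links and adjacency refer to $\qcg_\pitchfork(S)$.

\begin{lemma}\label{lem-torus}
Let $S$ be the torus or the once-punctured torus. Adjacent vertices $a,b$ are disjoint if and only if there are finite sets $F_1,F_2\subset\link(\{a,b\})$ so that $F_2\subset\link(F_1)$ and, for $i=1,2$, every vertex of $\link(F_i)$ is adjacent to $a$ or to $b$.
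\end{lemma}

\begin{proof}
Three parallel smooth cores of an annulus can be covered by two smooth cores: one zigzags through their three left halves, and the other through their three right halves. Call such a pair a \textit{wall}. A curve that crosses the annulus meets all three parallel cores, so it meets some member of the wall at least twice.

Suppose that $a$ and $b$ are disjoint. In a band around $a$ that misses $b$, choose four disjoint annuli parallel to $a$, two on each side, and put a wall in each. Let $F_1$ consist of one wall from each side, and $F_2$ of the other two. A vertex of $\link(F_i)$ crosses neither annulus of $F_i$, so it misses $a$ or $b$.

Now suppose that $a$ and $b$ cross at $p$, and that $F_1,F_2$ are as in the statement. Pairwise adjacent curves through $p$ pairwise cross once, so they represent distinct nonzero classes in $H_1(S;\mathbb Z/2)$. There are only three such classes, so for some $i$ no member of $F_i$ contains $p$. A diffeomorphism supported near $p$, away from $\bigcup F_i$, moves $a$ to a vertex that meets $b$ at least twice. This vertex lies in $\link(F_i)$ and shares an arc with $a$. It is adjacent to neither $a$ nor $b$, a contradiction.
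\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-low}(2)]
Only surjectivity needs proof. By Lemma \ref{lem-torus}, an automorphism of $\qcg_\pitchfork(S)$ is also an automorphism of $\qcg(S)$. By the proof of part (1), it is induced on each class $\sigma$ by some $\varphi_\sigma\in\Qloc(S)$.

Let $\sigma$ and $\tau$ have intersection number one, put $h=\varphi_\tau^{-1}\varphi_\sigma$, and let $a\in\sigma$ be smooth. Every smooth $b\in\tau$ adjacent to $a$ meets $h(a)$ at most once. If $h(a)\neq a$, then (T4) in the connected set $S-a$ moves such a $b$ to pass through two points of $h(a)-a$, which is impossible. So $h$ preserves every smooth curve in $\sigma$, and $\varphi_\sigma=\varphi_\tau$. Since the Farey graph is connected, all the $\varphi_\sigma$ agree.
\end{proof}

For part (3) we use the nested sequences of Farb--Margalit and Booth (see \cite{LMPVY,Booth} and \cite[\S 5]{BNV}), phrased in terms of blocks.

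\begin{proof}[Proof of Theorem \ref{thm-low}(3)]
Again only surjectivity needs proof. Let $V$ be the set of all quasicircles, and let $\Phi\in\Aut\eqcg(S)$. The proof of Lemma \ref{lem-block} applies to $V$, and now every nonempty open set contains a vertex. So $\Phi$ induces an inclusion-preserving permutation $U\mapsto U'$ of the complementary components of finite sets of vertices. These sets form a basis for the topology of $S$. A vertex $a$ meets $U$ exactly when it is non-adjacent to some member of $V(U)$, and hence exactly when $\Phi(a)$ meets $U'$.

Given $p\in S$, choose smoothly bounded open disks $D_n$ shrinking to $p$, with $\overline{D_{n+1}}\subset D_n$. Then
\[
\overline{D_{n+1}'}\subset D_{n+1}'\cup\Phi(\partial D_{n+1})\subset D_n'.
\]
Since curves are compact, $p\in a$ if and only if $\Phi(a)$ meets $X=\bigcap_n\overline{D_n'}$. Hence $X$ is nonempty, and any two vertices that meet $X$ intersect. So $X$ is a single point $\varphi(p)$.

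The same construction for $\Phi^{-1}$ gives an inverse for $\varphi$. Thus $\varphi(a)=\Phi(a)$ for every vertex $a$, and so $\varphi(U)=U'$ for every $U$. Therefore $\varphi$ is a homeomorphism inducing $\Phi$. It is locally quasiconformal by Theorem \ref{thm-analytic}.
\end{proof}

\end{document}
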